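\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qb}{\breve{\mathbf{Q}}_p}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Ola}{\OO^{\la}}
\newcommand{\HH}{\mathrm{H}}
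\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stable bundles and Galois representations]{Stable bundles, Galois representations and the locally analytic Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector bundles on the locally analytic Fargues--Fontaine curve of an infinitely ramified $p$-adic Lie extension, without assuming that they carry a Galois action. We show that their Harder--Narasimhan filtrations are locally analytic and that their global sections are finite dimensional, with a sharp bound. We also show that the meromorphic functions on this curve form the function field of an algebraic homogeneous space. For a Lubin--Tate tower this gives a theorem of Narasimhan--Seshadri type on projective space: semistable reflexive sheaves of degree zero on $\PP^{n-1}$ embed fully faithfully into $p$-adic representations of the Galois group of $\mathbf{F}_{p^n}((T))$, and a sheaf is stable exactly when its representation is irreducible. Along the way we answer questions of Porat on flatness and on the locally analytic vectors of $\B_e$.
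\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Slope stability produces representations in two subjects. In complex geometry, the theorems of Narasimhan--Seshadri, Donaldson and Uhlenbeck--Yau attach a unitary connection, and hence a holonomy representation, to a stable bundle. In $p$-adic Hodge theory, a semistable bundle of slope zero on the Fargues--Fontaine curve is a Galois representation. The resemblance is usually treated as an analogy. We shall show that for projective space there is a functor behind it.

The link is the sheaf $\Ola$ of locally analytic functions on the Fargues--Fontaine curve $\X$ of a $p$-adic Lie extension $K_\infty/K$. Porat \cite{Po24} introduced it in order to do analysis and geometry on one space. When $K_\infty$ contains an unramified twist of the cyclotomic extension, he proved that bundles equivariant for $\Gamma=\Gal(K_\infty/K)$ descend to $\Ola$. Here we drop the equivariance and study the ringed space $(\X,\Ola)$ itself. Locally it is a regular curve. Globally it behaves like a projective variety over $\Qp$, whose dimension can be large.

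We begin with the application. Let $n\geq2$, let $K$ be the unramified extension of $\Qp$ of degree $n$, and let $K_\infty$ be its Lubin--Tate extension for the uniformizer $p$. The field of norms identifies $H=\Gal(\overline K/K_\infty)$ with the absolute Galois group of $\mathbf{F}_{p^n}((T))$. Write the curve attached to $C=\mathbf{C}_p$ as $\X_C=\Y_C/\varphi$. Let $t_0$ be the Lubin--Tate period and put $t_i=\varphi^i(t_0)$. For a finite extension $E$ of $K$ we obtain an $H$-invariant morphism
\[
\tau=(t_0:\dots:t_{n-1}):\ \X_C\otimes_{\Qp}E=(\Y_C\otimes_KE)/\varphi^n\longrightarrow\PP^{n-1}_E .
\]
For a coherent sheaf $\F$ on $\PP^{n-1}_E$, the group $H$ acts on $V(\F)=\HH^0(\X_C\otimes E,\tau^*\F)$. Stability will always mean slope stability.

\medskip
\noindent\textbf{Theorem A.} \emph{(i) If $\F$ is torsion free then $\tau^*\F$ is a vector bundle, and $\tau^*$ carries the Harder--Narasimhan filtration of $\F$ to that of $\tau^*\F$.}

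\emph{(ii) The functor $V$ is a fully faithful embedding}
\[
\left\{\begin{array}{c}\text{semistable reflexive sheaves}\\ \text{of degree $0$ on }\PP^{n-1}_E\end{array}\right\}\hookrightarrow
\left\{\begin{array}{c}\text{continuous $E$-linear}\\ \text{representations of }H\end{array}\right\}
\]
\emph{which preserves ranks, duals and reflexive tensor products.}

\emph{(iii) For $\F$ as in (ii), the subrepresentations of $V(\F)$ correspond to the saturated subsheaves of $\F$ of degree $0$. In particular, $\F$ is stable if and only if $V(\F)$ is irreducible.}

\begin{rem}
1. There is no condition on the higher Chern classes. The $p$-adic Narasimhan--Seshadri theory of Deninger and Werner \cite{DW17} produces representations of the geometric \'etale fundamental group, which is trivial here.

2. By Klyachko \cite{Kl90}, a torus equivariant reflexive sheaf on $\PP^{n-1}$ is a vector space with $n$ filtrations. For these sheaves, the preservation of semistability in degree $0$ is the Colmez--Fontaine theorem \cite{CF00} for filtered modules over $K$ with $\varphi^n=1$. Part (i) removes the torus action.

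3. By (ii) and (iii), the Zariski closure of the image of $H$ is the Tannakian group of $\F$. Compare the algebraic holonomy groups of Balaji and Koll\'ar \cite{BK08}.

4. The functor $V$ is not essentially surjective, already in rank one. We do not describe its image.
\end{rem}

Theorem A comes from results valid for every infinitely ramified $p$-adic Lie extension $K_\infty$ of a finite extension $K$ of $\Qp$. Let $d$ be the dimension of the inertia subgroup of $\Gamma$. By an \emph{$\Ola$-bundle} we mean a locally finite free $\Ola$-module $\E$, with no group action. Its slopes are those of its pullback $\E_C$ to $\X_C$.

\medskip
\noindent\textbf{Theorem B.} \emph{(i) For every $\Ola$-bundle $\E$ on $\X$, the Harder--Narasimhan filtration of $\E_C$ comes from a filtration of $\E$ by subbundles.}

\emph{(ii) The functor $\E\mapsto\HH^0(\X_C,\E_C)$ from semistable $\Ola$-bundles of slope $0$ to $p$-adic representations of $H=\Gal(\overline K/K_\infty)$ is fully faithful. Every subrepresentation comes from a subbundle.}
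\medskip

For the cyclotomic tower, (i) corresponds to the descent step in Kedlaya's slope filtration theorem \cite{Ke04}, and (ii) to Cherbonnier's results on overconvergent representations (see \cite{CC98}). Those arguments use the Robba ring in one variable. Ours needs no description of $\Ola$.

Spaces of sections on $\X$ are usually infinite dimensional. The locally analytic ones satisfy a finiteness theorem of Cartan--Serre type.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $m\geq0$ be an integer, and let $\E$ be an $\Ola$-bundle on $\X$ of rank $r$ whose slopes are at most $m/(d+1)$. Then}
\[
\dim_{\Qp}\HH^0(\X,\E)\leq r\binom{m+d}{d}.
\]
\emph{The same bound holds for $\HH^0(\X,\widetilde\E)^{\la}$ if $\widetilde\E$ is a $\Gamma$-equivariant vector bundle with this rank and these slopes.}
\medskip

For every $d$ the bound is attained by line bundles of every nonnegative degree (Example \ref{sharp}). The theorem shows that a locally analytic vector of $\B_e^H$ always generates a finite dimensional representation. This contrasts with Sen theory, where Berger and Colmez \cite{BC16} turned to locally analytic vectors because the finite vectors are too few.

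Our last result is the analogue of the theorems of Siegel and Chow. Let $\M$ be the field of meromorphic functions on $(\X,\Ola)$, and let $\B_e^{\la}\subset\M$ be the ring of locally analytic vectors of $\B_e^H$.

\medskip
\noindent\textbf{Theorem D.} \emph{(i) The field $\M$ is finitely generated over $\Qp$, of transcendence degree at most $d$. It is the function field of a homogeneous space under a linear algebraic group, and an open subgroup of $\Gamma$ acts through this group.}

\emph{(ii) If $K_\infty$ contains an unramified twist of the cyclotomic extension, the transcendence degree is at most $d-1$.}

\emph{(iii) Suppose $K_\infty$ has finite residue field and is cut out by a crystalline representation $V$. Let $G_\varphi$ be the Zariski closure of the group generated by $\varphi^{[K_0:\Qp]}$ in $\mathrm{GL}(\mathbf{D}_{\mathrm{cris}}(V))$. Then both $\M$ and $\B_e^{\la}$ have transcendence degree $d-\dim G_\varphi$.}
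\medskip

Porat asked in what generality $\B_e^{\la}$ has dimension $d-1$ \cite[Question 4.10]{Po24}. For the Lubin--Tate tower of a uniformizer $\varpi$ of $K$, part (iii) gives $[K:\Qp]$ minus the rank of the multiplicative group generated by the conjugates of $\varpi$. This is $d-1$ only when the conjugates differ by roots of unity, and it can be $0$. He also asked about the flatness of $\Ola\to\OO$ \cite[Question 4.3]{Po24}. We prove it for every tower. If $K_\infty$ contains the cyclotomic extension, we show moreover that the rings $\widetilde\B_I^{\la}$ are principal ideal domains, whatever the dimension of $\Gamma$ (Proposition \ref{local}).

Let us mention the closest earlier work. For the cyclotomic tower, the locally analytic sections of $\OO(h)$ were computed in \cite[\S3.3]{BC16} and \cite[Proposition 4.8]{Po24}. Further computations for particular towers are due to Berger \cite{Be16}, Poyeton \cite{Poy22} and Steingart \cite{St24}. Gao, Porat and Poyeton \cite{GPP26} treat $\B_{\mathrm{dR}}^+$ for general towers, and a stack theoretic framework is developed in \cite{ALRS26}. Wei \cite[Theorem B]{We26} has shown that the invariants of an overconvergent substitution in the fraction field of the one variable Robba ring are constant or form a rational function field. Theorem D(i) is a counterpart in any dimension, and both proofs pass through the vanishing of holomorphic one-forms.

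The proofs rest on two observations. First, the Galois conjugates of an $\Ola$-bundle form an analytic family, and they all have the same Harder--Narasimhan polygon. The solutions of an analytic family of linear equations of constant rank vary analytically, and this leads to Theorem B. Second, the Sen operator defines a vector field which vanishes at the point at infinity. Dividing it by a local parameter produces a tangent bundle $\mathcal T$, and Sen's description of the Lie algebra of inertia says that the slopes of $\mathcal T$ are at least $1/d$. A Pl\"ucker formula for osculating flags then gives Theorem C. This use of positivity is modelled on the work of Hartshorne \cite{Ha68} and Bost \cite{Bo01} on neighborhoods with ample normal bundle. Modifications like $\mathcal T$ occur as tangent spaces in \cite{IW20} and \cite{Ho25}.

\subsection{Structure of the article}
In \S2 we state the results we quote. In \S3 we prove three lemmas on analytic families and determine the local structure of $\Ola$. Theorems B, C and D are proved in \S4, \S5 and \S6. In \S7 we turn to projective space and prove Theorem A.

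\subsection{Notations and conventions}
Until \S7, $K$ is any finite extension of $\Qp$, with maximal unramified subfield $K_0$, and $K_\infty/K$ is an infinitely ramified Galois extension whose group $\Gamma=G_K/H$ is a $p$-adic Lie group. We write $\ii$ for the Lie algebra of its inertia subgroup, so $d=\dim\ii\geq1$. We write $\Qb$ for the completion of $\Qp^{\mathrm{un}}$. For an isocrystal $D$ over $\Qb$, the sum of its slopes is $\slo(D)$.

Banach spaces are over $\Qp$ and group actions are continuous. A vector is locally analytic if its orbit map is analytic near $1$. By translation, it is enough that the orbit map be analytic near one point. Subbundles are locally direct summands.

\section{The curves and the Sen operator}

In this section we collect the known results on which the article depends.

\subsection{The spaces $\Y$ and $\X$}
Let $\Y$ and $\X=\Y/\varphi^{\mathbf Z}$ be the adic spaces attached to the perfectoid field $\widehat K_\infty$, as in \cite[\S3]{Po24}, where $\Y$ is denoted $\Y_{(0,\infty)}$. Let $\Y_C$ and $\X_C$ be those attached to $C$. Each has a point $x_\infty$, given by Fontaine's map $\theta$.

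We call an open subset of $\Y$ \emph{rational} if it is a rational subset of an affinoid $\Y_I$, where $I=[r,s]$ has rational endpoints. We put $\widetilde\B_I=\OO(\Y_I)$. A rational subset of $\X$ is the isomorphic image of such a set with $s^2<pr^2$. The intersection of two rational subsets of $\X$ is then rational. We write $U_C$ for the preimage of $U$ over $C$.

\smallskip
\noindent\textbf{(R1)} For $U$ rational, $\OO(U)$ and $\OO(U_C)$ are strongly noetherian and are finite products of principal ideal domains \cite[Theorems 4.10 and 7.11]{Ke16}. Hence submodules of finite modules are closed, and restriction maps between rational subsets are flat. The stalks of $\OO$ are local B\'ezout domains, that is, valuation rings. If $U$ is connected, $\OO(U)$ injects into each of its stalks.

\smallskip
\noindent\textbf{(R2)} The map $\Y_C\to\Y$ is a pro-\'etale $H$-torsor of preperfectoid spaces. We have $|\Y|=|\Y_C|/H$ and $\OO(U)=\OO(U_C)^H$ (see \cite[Chapter 9]{FF18} and \cite[\S II.1]{FS21}). If $U$ is connected, $H$ therefore permutes the components of $U_C$ transitively. So the maps on stalks are injective.

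\smallskip
\noindent\textbf{(R3)} Every vector bundle on $\X_C$ is a direct sum of stable bundles $\OO(\lambda)$, and $\OO(\lambda)\otimes\OO(\mu)$ is semistable of slope $\lambda+\mu$. We have $\HH^0(\OO)=\Qp$. The space $\HH^0(\OO(\lambda))$ is nonzero exactly when $\lambda\geq0$, and in that case $\HH^1(\OO(\lambda))=0$. See \cite[\S8.2]{FF18} and \cite[\S II.2]{FS21}.

\smallskip
\noindent\textbf{(R4)} Put $\B=\OO(\Y_C)$ and $P_h=\B^{\varphi=p^h}$. The scheme $X=\Proj\bigoplus P_h$ is an integral Dedekind scheme with the same vector bundles as $\X_C$. Its effective divisors of degree $h$ are given by $(P_h\setminus0)/\Qp^\times$. See \cite[Chapter 6]{FF18} and \cite[\S II.2]{FS21}. A meromorphic function determines a line subbundle of $\OO^2$, so $X$ and $\X_C$ also have the same meromorphic functions.

\begin{lem}\label{const}
Let $f$ be a meromorphic function on $\Y_C$. If $f$ is algebraic over $\Qb$, or if its germ at $x_\infty$ is fixed by an open subgroup of the inertia group of $K$, then $f\in\Qb$.
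\end{lem}

\begin{proof}
The invariants of such a subgroup in $\B_{\mathrm{dR}}$ form a finite extension of $\Qb$, so $f$ is algebraic in both cases. For $L/\Qb$ finite, $L\otimes_{\Qb}\OO(\Y_{I,C})$ is the analogous ring for ramified Witt vectors. It has multiplicative Gauss norms, so it is a domain. Thus $\Qb$ is algebraically closed in $\Frac\OO(\Y_{I,C})$.
\end{proof}

\subsection{The Sen operator}
We let $\sum c_a\otimes\xi_a\in C\otimes\ii$ act on $x\in\widehat K_\infty^{\la}$ by $\sum c_a\xi_a(x)\in C$.

\begin{thm}\label{sen}
There is an element $\Theta\in C\otimes\ii$ such that

(i) no nonzero $\Qp$-linear form on $\ii$ vanishes on $\Theta$;

(ii) $\Theta$ kills $\widehat K_\infty^{\la}$.
\end{thm}

Here $\Theta$ is the Sen operator of the tower. Part (i) is due to Sen \cite[Theorems 11 and 12]{Se80}, applied over $\widehat{K^{\mathrm{un}}}$. Part (ii) is due to Berger and Colmez \cite[\S6]{BC16}; see also \cite[\S1.2]{GPP26}.

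\section{Analytic families and the sheaf $\Ola$}

In this section we prove three lemmas of functional analysis and deduce the local properties of $\Ola$.

\subsection{Analytic families of linear equations}
A closed subspace of a Banach space over $\Qp$ has a closed complement \cite[\S1]{Ser62}. So an injective operator with closed image has a continuous left inverse. Families of operators will be analytic for the operator norm. In this subsection $\Gamma'$ is an open subgroup of $\Gamma$.

\begin{lem}\label{div}
Let $R$ be a Banach algebra and $M$ a Banach $R$-module, with compatible actions of $\Gamma'$. Suppose $g_1,\dots,g_r\in M^{\la}$ define an injection $R^r\to M$ with closed image. If $h_i\in R$ and $f=\sum h_ig_i$ is locally analytic, then so is each $h_i$.
\end{lem}

\begin{proof}
Define $A(\gamma):R^r\to M$ by $(a_i)\mapsto\sum a_i\gamma(g_i)$, and let $P$ be a left inverse of $A(1)$. Near $\gamma=1$ the operator $PA(\gamma)$ is analytic and has an analytic inverse. Since $A(\gamma)(\gamma h)=\gamma f$, we get $\gamma h=(PA(\gamma))^{-1}P(\gamma f)$.
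\end{proof}

\begin{lem}\label{rank}
Let $A(x):W\to W_1$ be a family of operators between Banach spaces, analytic near a point $x_0$ of a $p$-adic manifold. Suppose that $A(x_0)$ has closed image and that $\dim\ker A(x)$ is finite and constant. Write $W=N\oplus W'$ with $N=\ker A(x_0)$ and $W'$ closed. Then near $x_0$ there is an analytic family $\sigma(x):N\to W'$ with $\sigma(x_0)=0$ and $\ker A(x)=(1+\sigma(x))N$.
\end{lem}

\begin{proof}
Let $P:W_1\to W'$ be a left inverse of $A(x_0)|_{W'}$. Near $x_0$, the kernel of $PA(x)$ is the graph of $\sigma(x)=-(PA(x)|_{W'})^{-1}PA(x)|_N$. It contains $\ker A(x)$ and has the same dimension.
\end{proof}

The next lemma says that a finite dimensional subspace which moves analytically consists of vectors which move analytically. The estimate is of the kind used to interpolate iterates in \cite{Poo14}.

\begin{lem}\label{vectors}
Let $W=N\oplus W'$ be a decomposition of a Banach representation of $\Gamma'$ into closed subspaces, with $N$ finite dimensional. Suppose that near $1$ we have $\gamma N=(1+\sigma(\gamma))N$ for an analytic family $\sigma(\gamma):N\to W'$. Then $N\subset W^{\la}$.
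\end{lem}

\begin{proof}
Choose an invariant norm. Let $\pr:W\to N$ be the projection and put $s=1+\sigma$. As $\sigma(1)=0$, there is an open subgroup $\Gamma_0$, small in the sense of \cite[\S2.1]{Po24}, on which the hypothesis holds and $\sigma$ is a power series of Gauss norm at most $p^{-2}\|\pr\|^{-1}$. For $\delta,\gamma\in\Gamma_0$ put $b(\delta,\gamma)=\pr\circ\delta\circ s(\gamma)\in\mathrm{End}(N)$. Since $\delta s(\gamma)N=\delta\gamma N$, we have
\[
\delta\circ s(\gamma)=s(\delta\gamma)\circ b(\delta,\gamma).
\]
Define an operator $T_\delta$ on $\mathcal C^{\mathrm{an}}(\Gamma_0,\Hom(N,W))$ by $(T_\delta F)(\gamma)=F(\delta\gamma)\circ b(\delta,\gamma)$. It commutes with composition on the left by operators of $W$, and $\delta\circ s=T_\delta s$.

For $\delta$ in a smaller small open subgroup $\Gamma_1$, the series $b(\delta,\cdot)-1$ has Gauss norm at most $p^{-2}$, and translation by $\delta$ is congruent to the identity modulo $p^2$ \cite[Lemma 2.2]{Po24}. Hence $\|T_\delta-1\|\leq p^{-2}$. If $\delta_1,\dots,\delta_l$ is an ordered basis of $\Gamma_1$, then
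\[
(\delta_1-1)^{k_1}\cdots(\delta_l-1)^{k_l}\circ s=(T_{\delta_l}-1)^{k_l}\cdots(T_{\delta_1}-1)^{k_1}s .
\]
Evaluate at $\gamma=1$ and $u\in N$. We find that the Mahler coefficients of $x\mapsto\delta_1^{x_1}\cdots\delta_l^{x_l}u$ are $O(p^{-2|k|})$. The polynomial $\prod\binom{x_i}{k_i}$ has Gauss norm at most $p^{|k|}$, so this function is analytic.
\end{proof}

\subsection{Local structure}
A rational subset $U$ is stable under an open subgroup of $\Gamma$, and the rings $\OO(U)^{\la}$ form a sheaf $\Ola$ on $\X$ and on $\Y$ \cite[\S4.1]{Po24}. The Lie algebra of $\Gamma$ acts on it by derivations.

\begin{prop}\label{local}
(i) Each stalk $\Ola_y$ is a valuation ring, and $\Ola_y\to\OO_y$ is local and faithfully flat.

(ii) Suppose $K_\infty$ contains the cyclotomic extension $K_{\cyc}$. If $U$ is connected and rational, then $\OO(U)^{\la}$ is a principal ideal domain over which $\OO(U)$ is faithfully flat.
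\end{prop}

\begin{proof}
By (R1) and Lemma \ref{div}, if one locally analytic function divides another in $\OO$, it does so in $\Ola$. Thus $\Ola_y$ is a valuation ring dominated by $\OO_y$. Torsion free modules over a valuation ring are flat. This proves (i).

For (ii), put $R=\OO(U)$. We first check that $R^{\la}$ is dense. The rings $\widetilde\B_I(\widehat L_{\cyc})$, for $L\subset K_\infty$ finite over $K$, have dense union in $\widetilde\B_I$, because the tilts of the $\widehat L_{\cyc}$ have dense union in that of $\widehat K_\infty$. In each of them the locally analytic vectors are dense, by the normalized traces \cite[Example 5.5(2) and Proposition 5.20(i)]{Po24}; here we may move $I$ by $\varphi$. A small perturbation does not change a rational subset, so $U=\{|f_i|\leq|g|\}$ with $f_i,g\in\widetilde\B_I^{\la}$. Then $R^{\la}$ contains the dense subring $\widetilde\B_I^{\la}[1/g]$.

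Let $\mathfrak a$ be a nonzero ideal of $R^{\la}$, and write a generator of $\mathfrak aR$ as $h=\sum a_if_i$ with $f_i\in\mathfrak a$. Since $\sum a_i(f_i/h)=1$, replacing the $a_i$ by close elements of $R^{\la}$ multiplies $h$ by a unit. So we may take $h\in\mathfrak a$, and then $\mathfrak a=hR^{\la}$ by Lemma \ref{div}. Finally, $R$ is torsion free over $R^{\la}$, and nonunits of $R^{\la}$ are nonunits of $R$.
\end{proof}

Only part (i) is used below.

\begin{lem}\label{sat}
(i) A locally finitely generated submodule of an $\Ola$-bundle lies, with torsion quotient, in a unique subbundle. We call this its saturation.

(ii) Finitely many locally analytic global sections of a $\Gamma$-equivariant vector bundle $\widetilde\E$ generate an $\Ola$-bundle $\E$, and $\E_C\to\widetilde\E_C$ is injective.
\end{lem}

\begin{proof}
(i) Over the valuation ring $\Ola_y$ there is a basis $e_i$ of the bundle such that the submodule is generated by $a_1e_1,\dots,a_ke_k$, with $a_i\neq0$. This persists on a connected rational neighborhood, where the $a_i$ are nonzero in every stalk. There the saturation is spanned by $e_1,\dots,e_k$. It is unique on stalks, so these subbundles glue.

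(ii) The $\OO_y$-module generated by the sections is free, and has a basis chosen among them. On a connected rational neighborhood of $y$, the other sections are combinations of this basis. The coefficients are locally analytic by Lemma \ref{div}. Some maximal minor of the basis is nonzero, and it stays nonzero in all stalks, also over $C$, by (R1) and (R2).
\end{proof}

\begin{defn}
Let $\E$ be an $\Ola$-bundle. A subbundle of $\E_C$ is \emph{locally analytic} if it is the pullback of a subbundle of $\E$.
\end{defn}

Let $\F\subset\E_C$ be an $H$-stable subbundle of rank $k$. By (R2), each point of $\X$ has a rational neighborhood $U$ on which, in a suitable basis of $\E$, the subbundle $\F$ is the graph of a matrix over $\OO(U)$. It is locally analytic exactly when these matrices are. Their entries are ratios of Pl\"ucker coordinates. Hence $\F$ is locally analytic as soon as $\det\F\subset\bigwedge^k\E_C$ is.

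\subsection{Meromorphic functions}\label{mero}
Let $\M(\Y)$ be the field of meromorphic functions on $\Y$ which are locally quotients of sections of $\Ola$. Then $\M=\M(\Y)^{\varphi=1}$ is a subfield of the function field of $X$. By Proposition \ref{local}(i), an element of $\M$ which is regular at a point is a section of $\Ola$ near that point, and so are its derivatives. By Lemma \ref{sat}(i) and Pl\"ucker coordinates, the subbundles of $(\Ola_\X)^N$ correspond to the subspaces of $\M^N$.

We put $\B_e^{\la}=\bigcup_h\HH^0(\X,\OO(hx_\infty))^{\la}$. Lemma \ref{sat}(ii), applied to the sections $1$ and $f$, shows that $\B_e^{\la}\subset\M$.

\begin{lem}\label{ratio}
Let $V$ be a finite dimensional $\Qp$-space of meromorphic functions on $\Y_C$. Suppose an open subgroup $G_L\supset H$ of $G_K$ acts continuously on $V$, with $H$ acting by scalars. Then the quotients of elements of $V$ lie in $\M(\Y)$.
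\end{lem}

\begin{proof}
By (R1) and (R2), near a given point we may order a basis $v_0,\dots,v_s$ so that all $v_j/v_0$ lie in $\OO(U)$. The continuous homomorphism $G_L/H\to\mathrm{PGL}(V)$ is analytic. So, near $\gamma=1$, the function $\gamma(v_j/v_0)$ is a quotient of two linear combinations of the $v_i/v_0$ with analytic coefficients, and the denominator is $1$ at $\gamma=1$.
\end{proof}

\section{Descent of slope filtrations}

In this section we prove Theorem B. For an $\Ola$-bundle $\E$ on $\X$ we write $V(\E)=\HH^0(\X_C,\E_C)$.

\subsection{The family of conjugate bundles}
Suppose $\E$ has rank $r$ and all its slopes are $\leq0$. By (R3), the space $V=V(\E)$ is finite dimensional and $V\otimes\OO$ is a subbundle of $\E_C$.

Cover $\X$ by finitely many rational subsets $U_i$ on which $\E$ is trivialized, and let $g_{ij}\in\mathrm{GL}_r(\OO(U_{ij})^{\la})$ be the transition matrices. Let $\Gamma'$ be an open subgroup stabilizing every $U_i$. For $\gamma\in\Gamma'$ define
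\[
D(\gamma):W^0=\prod_i\OO(U_{i,C})^r\longrightarrow\prod_{i,j}\OO(U_{ij,C})^r,\qquad (s_i)\mapsto(s_i-\gamma(g_{ij})s_j).
\]
This family is analytic in $\gamma$. If $\tilde\gamma\in G_K$ lifts $\gamma$, then $D(\gamma)=\tilde\gamma D(1)\tilde\gamma^{-1}$. So its kernel is $\tilde\gamma V$, which we denote by $\gamma V$.

\begin{lem}\label{closed}
The operator $D(1)$ maps closed subspaces to closed subspaces.
\end{lem}

\begin{proof}
Let $\G\subset\E_C^\vee$ be the saturation of the subsheaf generated by the global sections. Its slopes are $\geq0$, so $\HH^1(\G)=0$ and $\E_C^\vee/\G$ has no sections. The slopes of this quotient are $\geq0$, so it vanishes. Hence there is an injective map $\E_C\to\OO^N$ for some $N$.

By (R1), the \v Cech complex of $\E_C$ is then a closed subcomplex of that of $\OO^N$. The first differential of the latter has kernel $\Qp^N$. Its image is the closed subspace of cocycles, because $\HH^1(\OO)=0$. An operator with finite dimensional kernel and closed image maps closed subspaces to closed subspaces.
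\end{proof}

\begin{prop}\label{key}
(i) We have $V^H=\HH^0(\X,\E)$.

(ii) For every character $\eta:H\to\Qp^\times$, the subbundle $V^\eta\otimes\OO$ of $\E_C$ spanned by the $\eta$-eigenspace is locally analytic.
\end{prop}

\begin{proof}
(i) Restrict $D(\gamma)$ to $(W^0)^H=\prod\OO(U_i)^r$, which is a Banach representation of $\Gamma'$. The kernel is $\gamma(V^H)$. By Lemmas \ref{closed}, \ref{rank} and \ref{vectors}, the elements of $V^H$ are locally analytic.

(ii) Assume $V^\eta\neq0$. Lemma \ref{rank} gives a projection $\pr:W^0\to V$ and, near $1$, an analytic family of isomorphisms $s(\gamma):V\to\gamma V$ inverse to $\pr$. Since $\gamma V$ is $H$-stable, the formula
\[
\rho_\gamma(h)=\pr\circ h\circ s(\gamma)
\]
defines a representation of $H$ on $V$. For fixed $h$ it is analytic in $\gamma$. The space $\pr(\gamma V^\eta)$ is its eigenspace for the character $\eta_\gamma(h)=\eta(\tilde\gamma^{-1}h\tilde\gamma)$, and $\eta_\gamma(h)$ is continuous in $\gamma$.

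The span of $\rho_\gamma(H)$ in $\mathrm{End}(V)$ has constant dimension. Choose $h_1,\dots,h_l$ giving a basis of it at $\gamma=1$, hence near $1$. Then
\begin{equation}\label{eig}
\pr(\gamma V^\eta)=\bigcap_a\ker\bigl(\rho_\gamma(h_a)-\eta_\gamma(h_a)\bigr).
\end{equation}

A continuous root $x(\gamma)$ of a monic polynomial $Q(\gamma,T)$ with analytic coefficients is analytic on a dense open set. Indeed, given a nonempty open set, take $j$ maximal such that $\partial_T^jQ(\gamma,x(\gamma))$ vanishes identically on it, and apply the implicit function theorem at a point where the next derivative is nonzero. Applying this to characteristic polynomials, we find $\gamma_0$ near which all the $\eta_\gamma(h_a)$ are analytic. By \eqref{eig} and Lemma \ref{rank}, the space $\gamma V^\eta$ has a basis depending analytically on $\gamma$ near $\gamma_0$. Translating by $\tilde\gamma_0^{-1}$, we get such a basis near $1$.

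Let $U\subset U_i$ be a rational subset on which $V^\eta\otimes\OO$ is the graph of a matrix $A$. For $\gamma$ near $1$, the bundle $\gamma V^\eta\otimes\OO$ is the graph of $\gamma(A)$. Write the analytic basis as the columns of a block matrix with blocks $a(\gamma)$ and $c(\gamma)$, where $a(1)$ is invertible. Then $\gamma(A)=c(\gamma)a(\gamma)^{-1}$ is analytic near $1$. It takes values in the closed subspace of matrices over $\OO(U)$, so $A$ is locally analytic.
\end{proof}

\subsection{Proof of Theorem B}
(i) Let $\F\subset\E_C$ be a step of the Harder--Narasimhan filtration, of rank $k$ and degree $h$. The line bundle $\OO(-h)$ has powers of $p$ as transition functions, so $\E'=(\bigwedge^k\E)(-h)$ is an $\Ola$-bundle. By (R3) its slopes are $\leq0$, and $V(\E')$ is a line which generates $(\det\F)(-h)$. By Proposition \ref{key}(ii), $\det\F$ is locally analytic. Hence so is $\F$.

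(ii) For $\E$ semistable of slope $0$ we have $\E_C=V(\E)\otimes\OO$. Full faithfulness is Proposition \ref{key}(i) for $\E_1^\vee\otimes\E_2$. Let $V'\subset V(\E)$ be a subrepresentation of dimension $k$ and determinant $\eta$. By Proposition \ref{key}(ii) there is a subbundle $\G\subset\bigwedge^k\E$ with $\G_C=(\bigwedge^kV(\E))^\eta\otimes\OO$. A projector of $V(\G)$ onto the line $\bigwedge^kV'$ commutes with $H$, so it comes from an idempotent endomorphism of $\G$. Thus $\bigwedge^kV'\otimes\OO$ is locally analytic, and so is $V'\otimes\OO$. \qed

\section{A Pl\"ucker inequality and finiteness of global sections}

In this section we prove Theorem C, together with a version for eigenvectors of Frobenius.

\subsection{The tangent bundle}
Let $\mathcal T$ be the vector bundle on $\X_C$ with $\ii\otimes\OO\subset\mathcal T\subset\ii\otimes\OO(x_\infty)$ whose sections have their polar part in the line $C\Theta$.

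\begin{lem}\label{ample}
All slopes of $\mathcal T$ are at least $1/d$.
\end{lem}

\begin{proof}
Let $\mathcal Q$ be a nonzero quotient bundle. Choose a subspace $\mathfrak a\subset\ii$ such that $\mathfrak a\otimes\OO\to\mathcal Q$ is generically an isomorphism. Then $\deg\mathcal Q\geq0$, and in case of equality $\mathcal Q$ is trivial. But a map $\mathcal T\to\OO$ is a linear form on $\ii$ which kills $\Theta$, so it vanishes by Theorem \ref{sen}(i). Hence $\deg\mathcal Q\geq1$, while the rank of $\mathcal Q$ is at most $d$.
\end{proof}

\subsection{Osculating flags}
Let $\Lambda$ be a finite dimensional $\Qp$-vector space with an automorphism $\varphi$. Then $\Lambda\otimes\Ola_\Y$ descends to an $\Ola$-bundle $\E(\Lambda)$ on $\X$, on which $\ii$ acts through the second factor. A subisocrystal $D\subset\Qb\otimes\Lambda$ gives a subbundle $\E(D)\subset\E(\Lambda)_C$ of degree $-\slo(D)$.

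Let $e\leq d$ be the dimension of the $\M$-subspace of $\Der(\M/\Qp)$ spanned by $\ii$. If $e=0$ then $\M=\Qp$, by Lemma \ref{const}.

\begin{thm}\label{plucker}
Let $\cS\subset\E(\Lambda)$ be a subbundle of rank at most $r$ whose slopes are at least $\mu$. Let $D\subset\Qb\otimes\Lambda$ be the smallest subspace such that $D\otimes\OO$ contains the pullback of $\cS$ to $\Y_C$. It is a subisocrystal; let $N$ be its dimension. Then there are integers $r_j$, for $j\geq0$, such that
\[
0\leq r_j\leq r\binom{j+d-1}{d-1},\qquad\sum_jr_j=N,\qquad\frac1d\sum_jjr_j\leq-\slo(D)-N\mu .
\]
If $\varphi$ acts trivially on $\Lambda$ and $e\geq1$, then also $r_j\leq r\binom{j+e-1}{e-1}$.
\end{thm}

\begin{proof}
Put $\cS_{-1}=0$ and $\cS_0=\cS$. For $j\geq0$, let $\cS_{j+1}$ be the saturation of the module generated by $\cS_j$ and $\ii\cS_j$. Let $r_j$ be the rank of $\G_j=\cS_j/\cS_{j-1}$. By the Leibniz rule, differentiation induces $\Ola$-linear maps
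\[
\beta_j:\ii\otimes\G_j\longrightarrow\G_{j+1}
\]
with torsion cokernel. Their composite $\ii^{\otimes j}\otimes\cS\to\G_j$ is symmetric, because $[\ii,\ii]\subset\ii$. This gives the first bound on $r_j$. If $\varphi=1$ on $\Lambda$, the $\cS_j$ correspond to subspaces of $\Lambda\otimes\M$. There the maps $\beta_j$ factor through the image of $\M\otimes\ii$ in $\Der(\M/\Qp)$, which gives the bound with $e$.

The $\cS_j$ stabilize at a subbundle $\cS_\infty$ stable under $\ii$. We claim that its pullback is $\E(D)$. Near $x_\infty$, write $\cS_\infty$ as the graph of a matrix $A$ in a basis of $\Lambda$. Stability forces $\ii A=0$, so $A$ is fixed by an open subgroup of inertia. Its entries are ratios of Pl\"ucker coordinates, so they are meromorphic on all of $\Y_C$. By Lemma \ref{const} they are constant. Thus $\cS_\infty$ pulls back to $D'\otimes\OO$ for a subspace $D'\supset D$. Conversely, inertia fixes $\Qb$. So a $\Qb$-linear form which vanishes on $\cS_j$ vanishes on $\ii\cS_j$, and hence on $\cS_{j+1}$. Therefore $D'=D$.

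Let $s$ be a section of $\cS_j$ near $x_\infty$. Evaluation at $x_\infty$ is continuous and equivariant, so $s(x_\infty)\in\Lambda\otimes\widehat K_\infty^{\la}$. Writing $\Theta=\sum c_a\otimes\xi_a$, we get from Theorem \ref{sen}(ii) that
\[
\sum_ac_a(\xi_as)(x_\infty)=\Theta(s(x_\infty))=0\quad\text{in }\Lambda\otimes C .
\]
The fiber of $\cS_{j+1,C}$ injects into $\Lambda\otimes C$. So the fiber of $\beta_j$ at $x_\infty$ kills $\Theta\otimes\G_j$. This means that $\beta_j$ extends to a generically surjective map
\[
\mathcal T\otimes\G_{j,C}\longrightarrow\G_{j+1,C}.
\]
By Lemma \ref{ample}, (R3) and induction, the slopes of $\G_j$ are at least $\mu+j/d$. Adding up the degrees gives $-\slo(D)\geq\sum r_j(\mu+j/d)$.
\end{proof}

\begin{lem}\label{count}
Let $k\geq1$ and $m\geq0$ be integers. Suppose that $0\leq r_j\leq r\binom{j+k-1}{k-1}$, that $N=\sum r_j$ is finite, and that $\sum jr_j\leq Nmk/(k+1)$. Then $N\leq r\binom{m+k}{k}$.
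\end{lem}

\begin{proof}
The monomials of degree at most $m$ in $k$ variables have mean degree $c=mk/(k+1)$. Therefore
\begin{align*}
(m+1-c)N\leq\sum_j(m+1-j)r_j&\leq r\sum_{j\leq m}(m+1-j)\binom{j+k-1}{k-1}\\
&=(m+1-c)\,r\binom{m+k}{k}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem C}
Let $w_1,\dots,w_N$ be linearly independent sections of $\E$. Take $\Lambda=\Qp^N$ with $\varphi=1$, and let $\cS$ be the saturation of the image of $(w_i):\E^\vee\to(\Ola)^N$. Its slopes are at least $-m/(d+1)$. The subisocrystal $D\subset\Qb^N$ is defined over $\Qp$, so $D=\Qb^N$ by the independence of the $w_i$. Theorem \ref{plucker} gives $\sum jr_j\leq Nmd/(d+1)$, and Lemma \ref{count} with $k=d$ gives the bound. The equivariant case follows by Lemma \ref{sat}(ii). \qed

\medskip
If $e\geq1$, we can use $k=e$ instead. For an $\Ola$-line bundle $\LL$ of degree $\delta\geq0$ we have $\sum jr_j\leq Nd\delta$, so we may take $m=2d\delta$ in Lemma \ref{count}. This gives
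\begin{equation}\label{ebound}
\dim\HH^0(\X,\LL)\leq\binom{2d\delta+e}{e}.
\end{equation}

\subsection{Eigenvectors of Frobenius}
Let $n_1\leq n_2\leq\cdots$ be the degrees of the monomials in $d$ variables. Let $W\subset\M(\Y)$ be a nonzero finite dimensional $\varphi$-stable $\Qp$-subspace. Its $\Qb$-span $\breve W$, taken among the meromorphic functions on $\Y_C$, is an isocrystal. The polar divisor of $W$ is $\varphi$-invariant, so it comes from an effective divisor $\Delta$ on $\X_C$.

\begin{cor}\label{newton}
With $N=\dim\breve W$, we have
\[
\slo(\breve W)+N\deg\Delta\geq(n_1+\dots+n_N)/d .
\]
If $\slo(\breve W)/N+\deg\Delta\leq m/(d+1)$ for an integer $m\geq0$, then $N\leq\binom{m+d}{d}$.
\end{cor}

\begin{proof}
The inclusion of $W$ is a meromorphic section of $\E(W^\vee)$. It spans a line subbundle of degree at least $-\deg\Delta$, for which $D=\breve W^\vee$. Apply Theorem \ref{plucker} and Lemma \ref{count}.
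\end{proof}

Call a function \emph{$\varphi$-finite} if it lies in such a space $W$.

\begin{cor}\label{trdeg}
The $\varphi$-finite elements of $\M(\Y)$ generate a field of transcendence degree at most $d$ over $\Qb$.
\end{cor}

\begin{proof}
Take $W$ containing $1$, and let $W^k$ be spanned by the products of $k$ of its elements. The slopes and the polar degree of $W^k$ are $O(k)$. So its $\Qb$-span has dimension $O(k^d)$.
\end{proof}

\section{Algebraicity of meromorphic functions}

In this section we prove Theorem D.

\subsection{The function field}

\begin{prop}\label{fg}
The field $\M$ is finitely generated over $\Qp$, of transcendence degree $e$. In particular, $\ii$ spans $\Der(\M/\Qp)$.
\end{prop}

\begin{proof}
We follow Siegel's argument, and may assume $e\geq1$. Given $f_1,\dots,f_s\in\M$, the vector $(1,f_1,\dots,f_s)$ spans a line subbundle $\LL^{-1}\subset(\Ola)^{s+1}$. So $f_i=a_i/a_0$ with $a_i\in\HH^0(\LL)$. If the $f_i$ are algebraically independent, then $\dim\HH^0(\LL^k)\geq\binom{k+s}{s}$, and \eqref{ebound} gives $s\leq e$. On the other hand $e\leq\dim\Der(\M/\Qp)$. So the transcendence degree is $e$.

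Let the $f_i$ be a transcendence basis. Let $g\in\M$ have degree $\nu$ over $\Qp(f_1,\dots,f_e)$, and let $\LL'$ be the line bundle attached to $g$. Then
\[
\nu\binom{k+e}{e}\leq\dim\HH^0(\LL^k\otimes\LL'^{\nu})\leq\binom{2d(k\deg\LL+\nu\deg\LL')+e}{e}.
\]
Letting $k\to\infty$ gives $\nu\leq(2d\deg\LL)^e$. By the primitive element theorem, $\M$ is finite over $\Qp(f_1,\dots,f_e)$.
\end{proof}

\begin{lem}\label{codim}
Let $Z$ be a smooth $\Qp$-variety with function field $\M$. Let $z\in Z$ be a point at which the vector fields given by $\ii$ are regular and span the tangent bundle. If $\Ola_y$ dominates $\OO_{Z,z}$ for some $y\in\X$, then $z$ has codimension at most $1$.
\end{lem}

\begin{proof}
Otherwise, let $g_1,g_2$ be part of a regular system of parameters at $z$. In characteristic zero their differentials are independent at $z$. So, for a basis $\xi_a$ of $\ii$, the matrix $(\xi_ag_b)$ has rank $2$ at $z$, and hence at $y$. Since $\Ola_y$ is a valuation ring, we may assume $g_1=ug_2$ with $u\in\Ola_y$. Then $\xi g_1=u\,\xi g_2+g_2\,\xi u$. As $g_2$ vanishes at $y$, the rank there is at most $1$.
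\end{proof}

Choose a smooth projective model $Z$ of $\M$. It is geometrically connected by Lemma \ref{const}. The valuative criterion gives a dominant morphism $\pi:X\to Z$. By Proposition \ref{fg}, the hypothesis of Lemma \ref{codim} holds on a dense open subset of $Z$. Therefore the set $\Sigma$ of closed points of $X$ whose image has codimension at least $2$ is finite.

\begin{lem}\label{pic}
We have $\HH^0(Z,\Omega^1_Z)=0$, and $\Pic Z$ is countable.
\end{lem}

\begin{proof}
Let $\omega$ be a global one-form and $\xi\in\ii$. For a closed point $y\in X$, write $\omega=\sum g_b\,dh_b$ with $g_b,h_b\in\OO_{Z,\pi(y)}$. Then $\omega(\xi)=\sum g_b\,\xi h_b$ is regular at $y$, by \S\ref{mero}. So $\omega(\xi)\in\HH^0(X,\OO)=\Qp$. Evaluating the same formula at $x_\infty$ shows that the linear form $\xi\mapsto\omega(\xi)$ kills $\Theta$. It is therefore zero, by Theorem \ref{sen}, and $\omega=0$ by Proposition \ref{fg}. Hodge symmetry gives $\HH^1(Z,\OO_Z)=0$, so $\Pic Z$ embeds in the geometric N\'eron--Severi group.
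\end{proof}

\begin{prop}\label{periods}
Every $f\in\M^\times$ is a quotient of two elements of some $P_h$ which generate finite dimensional representations of $G_K$. The denominator can be taken to define the polar divisor of $f$.
\end{prop}

\begin{proof}
Let $b_f\in P_h$ define the polar divisor of $f$ on $X$. It is unique up to $\Qp^\times$. On $Z$, write $\dv f=D_0-D_\infty$ with effective divisors having no common component. Then
\[
\pi^*D_\infty=\dv(b_f)+R,
\]
where $R$ is effective and supported on $\pi^{-1}(D_0\cap D_\infty)\subset\Sigma$.

Consider the pairs $(\LL,R)$ with $\LL\in\Pic Z$, with $R$ effective and supported on $\Sigma$, and with $\pi^*\LL(-R)\cong\OO(h)$. There are countably many. For each, the pullbacks of those sections of $\LL$ whose pullback vanishes along $R$ form a finite dimensional subspace $P(\LL,R)\subset P_h$. We have just seen that $b_f$ lies in one of these subspaces.

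For $g\in G_K$, the element $g(b_f)$ defines the polar divisor of $g(f)\in\M$. So $G_K$ is the countable union of the closed sets $\{g:g(b_f)\in P(\LL,R)\}$. By Baire's theorem, one of them contains a coset of an open subgroup. Hence the orbit of $b_f$ spans a finite dimensional space. The same applies to $fb_f$, which defines the polar divisor of $1/f$.
\end{proof}

\subsection{Proof of Theorem D}
(i) Let $f_1,\dots,f_s$ generate $\M$ and put $b=\prod b_{f_i}$. The elements $b$ and $f_ib$ generate a finite dimensional representation of $G_K$. The group $H$ fixes the divisor of $b$, so it acts on $b$ and on the $f_ib$ by one character $\eta$. The conjugates of $\eta$ occur in this representation, so they are finite in number. The stabilizer $G_L\supset H$ of $\eta$ is therefore open.

Let $V$ be the $G_L$-representation generated by $b$ and the $f_ib$. By Lemma \ref{ratio}, the quotients of its elements lie in $\M$, and they generate it. So $\M$ is the function field of a $G_L$-stable closed subvariety $Z'$ of the projective space of $V^\vee$. The Zariski closure $G$ of the image of $G_L/H$ in $\mathrm{PGL}(V)$ acts on $Z'$. By Lemma \ref{const}, the invariant rational functions are constant, and this persists after extending scalars. By Rosenlicht's theorem, $G$ has a dense open orbit on $Z'$.

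\smallskip
(ii) Suppose $\psi\chi_{\cyc}$ is trivial on $H$, with $\psi:G_K\to\mathbf Z_p^\times$ unramified. Choose a unit $u$ of the ring of integers of $\Qb$ with $g(u)=\psi(g)u$. Then $ut\in\M(\Y)$, where $t$ is Fontaine's period. The line $K_0ut$ is $\varphi$-stable of slope $1$. The fields $\M$ and $\Qb$ are linearly disjoint over $\Qp$, since $\varphi$ fixes $\M$ and $\Qb^{\varphi=1}=\Qp$. Moreover $(\Qb\otimes\M)(ut)^j$ is a union of isocrystals of slope $j$, so $ut$ is transcendental over $\Qb\otimes\M$. Corollary \ref{trdeg} gives $e+1\leq d$.

\smallskip
(iii) We may replace $K$ by a finite extension inside $K_\infty$. So assume that $K_\infty/K$ is totally ramified and that the Zariski closure $G$ of $\Gamma$ in $\mathrm{GL}(V)$ is connected. On the Tannakian category generated by $V$, the tensor isomorphisms between the forgetful functor and $\mathbf D_{\mathrm{cris}}$ form a $G$-torsor $\mathrm{Spec}\,R$ over $K_0$. The comparison isomorphism \cite[\S10.2]{FF18} gives a ring map
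\[
\Qb\otimes_{K_0}R\longrightarrow\B[1/t]
\]
compatible with $\varphi$ and $G_K$. Its kernel is a proper ideal stable under inertia, hence under $G$, so it is zero. The ring $R$ is a union of finite dimensional spaces stable under $\varphi$ and $\Gamma$. So it consists of $\varphi$-finite elements of $\M(\Y)$, by Lemma \ref{ratio}. Corollary \ref{trdeg} now shows that $\dim G=d$, and that $\M$ is algebraic over $\Frac(\Qb\otimes R)$.

We have
\begin{equation}\label{inv}
\Frac(\Qb\otimes_{K_0}R)^H=\Frac R .
\end{equation}
Indeed, the ideal of denominators of an invariant element is an $H$-stable $\Qb$-subspace. As $\Qb^H=K_0$, it is spanned by its intersection with $R$. The minimal polynomial of an element of $\M$ is fixed by $H$ and $\varphi$. So $\M$ is algebraic over its subfield $(\Frac R)^{\varphi=1}$.

The operator $\varphi^{[K_0:\Qp]}$ acts on $\mathrm{Spec}\,R$ as a tensor automorphism of $\mathbf D_{\mathrm{cris}}$, and the group of these automorphisms acts simply transitively. So $(\Frac R)^{G_\varphi}$ has transcendence degree $d-\dim G_\varphi$. It is finite over $(\Frac R)^{\varphi=1}$, which proves the assertion for $\M$. Finally, a commutative subgroup of a linear algebraic group is observable \cite{BHM63}, so $(\Frac R)^{G_\varphi}=\Frac(R^{G_\varphi})$. The ring $R^{G_\varphi}$ is integral over $R^{\varphi=1}$, and $R^{\varphi=1}\subset\B_e^{\la}\subset\M$. \qed

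\section{Vector bundles on projective space}

In this section we prove Theorem A. Thus $K/\Qp$ is unramified of degree $n\geq2$, the tower is the Lubin--Tate tower for $p$, the group $\Gamma$ is $\OO_K^\times$, and $d=n$.

\subsection{The period map}
We recall the properties of the Lubin--Tate period (see \cite[Chapters 4 and 6]{FF18}). The element $t_0\in\B$ satisfies $\varphi^n(t_0)=pt_0$. Its zeros are simple and form the $\varphi^n$-orbit of $x_\infty$. An element $a\in\OO_K^\times$ multiplies $t_i$ by $\varphi^i(a)$.

Distinct monomials in $t_0,\dots,t_{n-1}$ transform by distinct characters of inertia. So the $t_i$ are algebraically independent over $\Qb$. Put $S=K[t_0,\dots,t_{n-1}]\subset\Ola(\Y)$. Since $\varphi^n$ acts trivially on $\Proj S=\PP^{n-1}_K$, the quotient of $\Proj S$ by $\varphi$ is a variety $Z$ over $\Qp$ with $Z_K=\PP_K^{n-1}$. Its function field is $(\Frac S)^{\varphi=1}$.

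\begin{prop}\label{LTfield}
The field $\M$ is the function field of $Z$.
\end{prop}

\begin{proof}
Let $g\in\M$ have polar degree $\delta$, and suppose that $g\notin\Qb(t_0,\dots,t_{n-1})$. Put $W=S_{\leq m}+gS_{\leq m}$. The forms of degree $j$ have slope $j/n$. So $\breve W$ has dimension $2\binom{m+n}{n}$ and mean slope $m/(n+1)$. Corollary \ref{newton} gives
\[
2\binom{m+n}{n}\leq\binom{m+(n+1)\delta+n}{n},
\]
which is false for large $m$. Hence $g\in\Qb(t_0,\dots,t_{n-1})$. Since $g$ is fixed by $H$, it lies in $\Frac S$, as in \eqref{inv}.
\end{proof}

The $t_i$ have no common zero. By Proposition \ref{local}(i) they define a $\varphi$-equivariant morphism of locally ringed spaces $(\Y,\Ola)\to\Proj S$. It descends to
\[
\pi:(\X,\Ola)\longrightarrow Z .
\]
Degrees of sheaves on $Z$ will be computed on $\PP_K^{n-1}$.

\begin{prop}\label{image}
(i) For a line bundle $\LL$ on $Z$ we have $\deg\pi^*\LL=\frac1n\deg\LL$.

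(ii) The image of $\pi$ consists of points of codimension at most $1$, and contains all points of codimension $1$.
\end{prop}

\begin{proof}
The divisor $t_0\cdots t_{n-1}=0$ descends to $Z$ and has degree $n$. Its pullback to $\X_C$ is $x_\infty$. Since $\Pic Z\subset\Pic Z_K=\mathbf Z$, this proves (i).

The space $K\otimes\ii$ is spanned by the vector fields $t_i\partial/\partial t_i$. So Lemma \ref{codim} applies outside this divisor. It remains to consider $x_\infty$. Its image in $\Proj S$ is fixed by $\Gamma$, which is Zariski dense in the diagonal torus. It lies on $t_0=0$ and on no other coordinate hyperplane. So it is the generic point of that hyperplane.

Finally, a prime divisor of $Z$ is the zero locus of a section of a line bundle of positive degree. By (i), the pullback of this section vanishes at some point $y$. Then $\pi(y)$ lies on the divisor and has codimension at most $1$, so it is its generic point.
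\end{proof}

\subsection{Proof of Theorem A}
We first work on $Z$. A torsion free coherent sheaf $\F$ is locally free in codimension $1$. By Proposition \ref{image}, $\pi^*\F$ is an $\Ola$-bundle of degree $\frac1n\deg\F$. If $\F'\subset\F$ is saturated, then $\F/\F'$ is torsion free, so $\pi^*\F'$ is a subbundle of $\pi^*\F$.

Every subbundle arises in this way. Indeed, in a basis of the generic fiber of $\F$, the ratios of its Pl\"ucker coordinates lie in $\M$. By Proposition \ref{LTfield} they define a subspace of the generic fiber, and hence a saturated subsheaf $\F'$. The given subbundle has the same Pl\"ucker ratios as $\pi^*\F'$, so the two are equal.

Thus, if $\F$ is semistable, $\pi^*\F$ has no destabilizing subbundle. By Theorem B(i), $(\pi^*\F)_C$ is semistable. It follows that pullback preserves Harder--Narasimhan filtrations.

Next let $\F$ and $\G$ be reflexive. By Proposition \ref{LTfield}, a morphism $\pi^*\F\to\pi^*\G$ is a map between the generic fibers of $\F$ and $\G$ whose matrix, in local bases at $\pi(y)$, has entries in $\Ola_y$ for every $y$. The ring $\OO_{Z,\pi(y)}$ is a valuation ring dominated by $\Ola_y$, so it equals $\M\cap\Ola_y$. By Proposition \ref{image}(ii), the condition says that the map is regular in codimension $1$. Since $\G$ is reflexive, we get
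\[
\Hom(\F,\G)=\Hom(\pi^*\F,\pi^*\G).
\]
Theorem B(ii) now shows that $\F\mapsto V(\pi^*\F)$ is fully faithful on semistable reflexive sheaves of degree $0$. It also shows that the subrepresentations correspond to the saturated subsheaves of degree $0$.

Finally we introduce coefficients. Let $q:\PP_E^{n-1}=Z_E\to Z$ be the projection. The functor $q_*$ identifies coherent sheaves on $\PP_E^{n-1}$ with coherent sheaves on $Z$ carrying an action of $E$. It preserves reflexivity and slopes. It preserves Harder--Narasimhan filtrations, because these are stable under endomorphisms. The same remarks apply to $\X_C\otimes E\to\X_C$, up to a rescaling of slopes, and the direct image of $\tau^*\F$ is $(\pi^*q_*\F)_C$. In particular $V(\F)=V(\pi^*q_*\F)$. So (i), (iii) and full faithfulness follow from the above, applied to objects with an action of $E$. For $\F$ semistable of degree $0$ we have $\tau^*\F=V(\F)\otimes_E\OO$. Since $\tau$ avoids the points of codimension at least $2$, this gives the compatibility with ranks, duals and reflexive tensor products. \qed

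\begin{question}
1. Which representations of $H$ are of the form $V(\F)$? Can the second Chern class of $\F$ be computed from the ramification of $V(\F)$?

2. Is there an analogue of Theorem A for every Fano variety? By Theorem D, only geometrically unirational varieties can be dominated by $(\X,\Ola)$.
\end{question}

\subsection{Examples}

\begin{example}\label{sharp}
The space $W=S_{\leq m}$ gives equality in both assertions of Corollary \ref{newton}.

Now replace $K_\infty$ by the subfield fixed by $\mathbf Z_p^\times\subset\OO_K^\times$, so that $d=n-1$. The locally analytic sections of $\OO(hx_\infty)$ contain the $\varphi$-invariants of $S_{nh}/(t_0\cdots t_{n-1})^h$. By Galois descent, these have dimension $\binom{nh+d}{d}$ over $\Qp$. This is the bound of Theorem C with $r=1$ and $m=(d+1)h$.

For $n=2$ we get a tower of dimension one with $\B_e^{\la}\neq\Qp$, so the first part of \cite[Question 4.10]{Po24} has a negative answer. The function $t_0/t_1$ which is responsible for this is studied in \cite{We26}.
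\end{example}

\begin{example}
Take $n=4$ and $E=K$, and write $\mathbf t=(t_0,t_1,t_2,t_3)$. A symplectic form $\omega$ on $K^4$ defines a complex $\OO(-1)\to\OO^4\to\OO(1)$ on $\PP^3_K$. Its cohomology is the null correlation bundle, which is stable of rank $2$ and degree $0$, and which determines $\omega$ up to a scalar. The associated representation is
\[
V_\omega=\bigl(\{b\in\B^4:\omega(\mathbf t,b)=0\}/\B\mathbf t\bigr)^{\varphi^4=1}.
\]
By Theorem A, this is an absolutely irreducible two dimensional representation of the Galois group of $\mathbf F_{p^4}((T))$, and $V_\omega\cong V_{\omega'}$ if and only if $\omega$ and $\omega'$ are proportional.
\end{example}

\begin{thebibliography}{ALRS26}
\bibitem[ALRS26]{ALRS26} J. Ansch\"utz, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.
\bibitem[BK08]{BK08} V. Balaji and J. Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. RIMS 44 (2008).
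\bibitem[Be16]{Be16} L. Berger, \emph{Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. 165 (2016).
\bibitem[BC16]{BC16} L. Berger and P. Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'ENS 49 (2016).
\bibitem[BHM63]{BHM63} A. Bia{\l}ynicki-Birula, G. Hochschild and G. D. Mostow, \emph{Extensions of representations of algebraic linear groups}, Amer. J. Math. 85 (1963).
\bibitem[Bo01]{Bo01} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).
\bibitem[CC98]{CC98} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).
\bibitem[CF00]{CF00} P. Colmez and J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000).
\bibitem[DW17]{DW17} C. Deninger and A. Werner, \emph{Parallel transport for vector bundles on $p$-adic varieties}, arXiv:1707.05121.
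\bibitem[FF18]{FF18} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem[FS21]{FS21} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[GPP26]{GPP26} H. Gao, G. Porat and L. Poyeton, \emph{de Rham theory and locally analytic vectors}, arXiv:2608.00845.
\bibitem[Ha68]{Ha68} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968).
\bibitem[Ho25]{Ho25} S. Howe, \emph{Inscription, twistors, and $p$-adic periods}, preprint (2025).
\bibitem[IW20]{IW20} A. Ivanov and J. Weinstein, \emph{The smooth locus in infinite-level Rapoport--Zink spaces}, Compos. Math. 156 (2020).
\bibitem[Ke04]{Ke04} K. Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. 160 (2004).
\bibitem[Ke16]{Ke16} K. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}, IMRN (2016); arXiv:1410.5160.
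\bibitem[Kl90]{Kl90} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR Izv. 35 (1990).
\bibitem[Poo14]{Poo14} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. London Math. Soc. 46 (2014).
\bibitem[Po24]{Po24} G. Porat, \emph{Locally analytic vector bundles on the Fargues--Fontaine curve}, Algebra Number Theory 18 (2024); arXiv:2204.11354.
\bibitem[Poy22]{Poy22} L. Poyeton, \emph{Locally analytic vectors and rings of periods}, arXiv:2202.08075.
\bibitem[Se80]{Se80} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980).
\bibitem[Ser62]{Ser62} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962).
\bibitem[St24]{St24} R. Steingart, \emph{On the higher analytic vectors of $\B_e$}, arXiv:2410.18805.
\bibitem[We26]{We26} X. Wei, \emph{On Berger's conjecture}, arXiv:2612.51034.
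\end{thebibliography}
\end{document}
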